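\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\dom}{\mathop{\mathrm{Dom}}}

\title[Transitive circle exchanges with flips]{Transitive circle exchange maps with flips:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gutierrez, Lloyd, Medvedev, Pires and Zhuzhoma proved that a circle exchange map with $n$ subintervals and $f\ge1$ flips can be transitive exactly when $n+f\ge5$. We give a short proof that uses only Poincar\'e recurrence and the density of the orbits of an irrational rotation.
\end{abstract}
\maketitle

\section{Introduction}

A circle exchange transformation (CET) cuts a circle into finitely many arcs and rearranges them isometrically. An interval exchange transformation (IET) does the same to an interval. Pieces whose orientation is reversed are called flips, and they occur in the return maps of flows on non-orientable surfaces.

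Flips make transitivity rare. Keane \cite{Ke} observed that with two subintervals they force periodic points, and Nogueira \cite{No2} proved that this is the typical behaviour for any number of subintervals. Transitive examples were found by Gutierrez \cite{Gu} and Nogueira \cite{No1}. The possible numbers of subintervals and flips were then determined by Gutierrez, Lloyd, Medvedev, Pires and Zhuzhoma \cite{GLMPZ}. They exclude three subintervals with one flip by following the iterates of the flip until they return. They obtain their examples from Rauzy induction with flips, by applying the Perron--Frobenius Theorem to explicit cycles in the Rauzy graphs on four and five symbols, and then adding subintervals by means of two operators. The later constructions of minimal examples by Linero Bas and Soler L\'opez \cite{LS1} also rest on Rauzy induction.

In this note both halves of the theorem of \cite{GLMPZ} are proved by composing an exchange map with a reflection of the circle. When $n+f\le4$, a suitable reflection turns the map into an involution that fixes an arc pointwise, and this produces periodic points. In the other direction, a reflection interchanges flips and non-flips, and this allows every example to be built from one irrational rotation. No renormalisation is needed.

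Two ingredients are borrowed. The use of a product of two involutions to find periodic points goes back to Birkhoff \cite{Bi}, and we combine it with recurrence as in the proof that perpendicular billiard trajectories are periodic (see \cite{Bo,CHK}). Our examples are towers over a rotation, and the half-turn case of Lemma \ref{double} is the operator $\alpha$ of \cite{GLMPZ}. What we add is the factorisation in Lemma \ref{inv}, the reflection case of Lemma \ref{double}, and the observation that a rotation suffices as a starting point. Our example with three subintervals and three flips is a special member of the family studied by Hubert and Paris-Romaskevich \cite{HP}.

\section{Statement of the results}

We follow the conventions of \cite{GLMPZ}, but allow circles $S^1=\R/\ell\Z$ of any length $\ell>0$, since rescaling changes nothing. Cut $S^1$ at $n$ points into $n$ open subintervals. An \emph{exchange map} is an injective map $T$ from their union $\dom(T)$ to $S^1$ that has the form $x\mapsto c+x$ or $x\mapsto c-x$ on each subinterval. Subintervals of the second kind are the \emph{flips}. We call $T$ an \emph{$n$-CET} if every cut point is a discontinuity, that is, if the two one-sided limits of $T$ there are different.

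An \emph{$n$-IET} is defined in the same way on an interval $[0,\ell]$, with $n-1$ interior cut points. It has \emph{no fake discontinuities} if gluing $0$ to $\ell$ turns it into an $n$-CET.

All these maps preserve Lebesgue measure. The \emph{orbit} of a point $p$ consists of those iterates $T^k(p)$, $k\in\Z$, that are defined, and $T$ is \emph{transitive} if some orbit is dense. A dense orbit contains no periodic point, so a map with an interval of periodic points is not transitive.

\begin{theoremA}[\cite{GLMPZ}]
Let $n\ge f\ge1$ be integers. Some $n$-CET with exactly $f$ flips is transitive if and only if $n+f\ge5$.
\end{theoremA}

For $n\ge f\ge 1$, the inequality $n+f\ge5$ says that $n\ge3$ and $(n,f)\ne(3,1)$. It is therefore enough to prove the following:
\begin{itemize}
\item[(i)] there is no transitive example when $n+f\le4$ (Theorem \ref{small});
\item[(ii)] there is one when $(n,f)=(3,2)$ (Theorem \ref{32});
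\item[(iii)] there is one for every other pair with $n\ge3$ and $(n,f)\neq(3,1)$ (Theorem \ref{nf}).
\end{itemize}

\section{CETs with $n+f\le4$}

\begin{theorem}\label{small}
An exchange map of $S^1$ with $n$ subintervals and $f\ge1$ flips, where $n+f\le4$, has an interval of periodic points. In particular, it is not transitive.
\end{theorem}

Let $T$ be such a map and let $I$ be one of its flips. Denote by $r$ the reflection $x\mapsto c-x$ of the whole circle that agrees with $T$ on $I$, and put $\sigma=r\circ T$. Then $\sigma$ is the identity on $I$.

\begin{lemma}\label{inv}
Outside a finite set, $\sigma^2$ is the identity.
\end{lemma}

\begin{proof}
This is clear if $n=1$. If $n>1$, the images under $\sigma$ of the other $n-1$ subintervals tile the arc $K$ complementary to $I$. For $n=2$, the map $\sigma$ is thus an isometry of $K$ onto itself, and hence an involution.

The only remaining case is $(n,f)=(3,1)$. Here $K$ consists of two subintervals, and $\sigma$ reverses the orientation of both. If their images lie in $K$ in the original order, then $\sigma$ reflects each subinterval about its own midpoint. If they lie in the opposite order, then $\sigma$ reflects $K$ about its midpoint. Either way $\sigma$ is an involution.
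\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Discard the orbits of the cut points under the countable group generated by $r$ and the $n$ isometries that define $T$. On the remaining set, which has full measure, $r$ and $\sigma$ are involutions and $T=r\sigma$ is a bijection. Hence $\sigma T\sigma=\sigma r=T^{-1}$, and so $\sigma T^k\sigma=T^{-k}$ for all $k$.

By Poincar\'e recurrence, this set contains a point $x\in I$ with $T^k(x)\in I$ for some $k\ge1$. As $\sigma$ fixes both $x$ and $T^k(x)$,
$$T^{-k}(x)=\sigma T^k\sigma(x)=T^k(x).$$
Thus $T^{2k}$ fixes $x$. Since $T^{2k}$ is defined and isometric near $x$, its square is the identity near $x$.
\end{proof}

\section{A transitive $3$-CET with two flips}

Fix an irrational number $a\in(0,1)$, and let $R$ be the rotation by $-a$, written as a $2$-IET of $[0,1]$ without flips:
$$R(x)=\begin{cases}x+1-a&\text{if }x\in(0,a),\\ x-a&\text{if }x\in(a,1).\end{cases}$$
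It is transitive, because every point outside $\Z+a\Z$ has a dense orbit.

\begin{theorem}\label{32}
There is a transitive $3$-IET with two flips and no fake discontinuities.
\end{theorem}

\begin{proof}
On $[0,1+a]$ define
$$T(x)=\begin{cases}1+a-x&\text{if }x\in(0,a),\\ x-a&\text{if }x\in(a,1),\\ 2-x&\text{if }x\in(1,1+a).\end{cases}$$
The three images are $(1,1+a)$, $(0,1-a)$ and $(1-a,1)$, so $T$ is injective, and it has two flips. At the points $a$, $1$ and $0\sim1+a$, the one-sided limits of $T$ differ by $1$, $a$ and $2a$, respectively. None of these numbers is a multiple of $1+a$, so $T$ is a $3$-CET of $\R/(1+a)\Z$.

We have $T^2=R$ on $(0,a)$ and $T=R$ on $(a,1)$. A dense orbit $O$ of $R$ therefore lies in a single orbit of $T$. This orbit also contains $T(O\cap(0,a))$, which is dense in $(1,1+a)$. Hence $T$ is transitive.
\end{proof}

\section{Transitive CETs with prescribed numbers of subintervals and flips}

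It is convenient to allow $f=0$ in this section.

\begin{theorem}\label{nf}
Let $n\ge3$ and $0\le f\le n$, with $(n,f)\ne(3,1)$. Then there is a transitive $n$-IET with $f$ flips and no fake discontinuities. Gluing the endpoints gives a transitive $n$-CET with $f$ flips.
\end{theorem}

The proof is an induction, and the next lemma provides its step.

\begin{lemma}\label{double}
Suppose that there is a transitive $n$-IET with $f$ flips. Then there are transitive $(n+1)$-IETs without fake discontinuities that have
\begin{itemize}
\item[(a)] $f$ flips;
\item[(b)] $n+1-f$ flips.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E$ be the given IET, rescaled to act on $[0,1]$. Regard $[0,1]$ as one half of the circle $\R/2\Z$, and extend $E$ to a map $\widehat E$ that is the identity on the other half $(1,2)$. The $n-1$ discontinuities of $E$ are discontinuities of $\widehat E$. So are $0$ and $1$, for otherwise $E$ would be the identity on its first or last subinterval and would not be transitive. Thus $\widehat E$ is an $(n+1)$-CET with $f$ flips.

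Let $g$ be the half-turn $x\mapsto x+1$ in case (a), and the reflection $x\mapsto-x$ in case (b). In both cases $g$ is an isometric involution of the circle that interchanges $(0,1)$ and $(1,2)$. Put
$$T=g\circ\widehat E.$$
Since $g$ is a homeomorphism, $T$ has the same discontinuities as $\widehat E$. It has $f$ flips in case (a) and $n+1-f$ flips in case (b). The point $0$ lies neither in its domain nor in its image, so cutting the circle at $0$ makes $T$ an $(n+1)$-IET of $[0,2]$ with no fake discontinuities.

Finally, $T^2=E$ on $\dom(E)$ and $T^{-1}=g$ on $(0,1)$. If $O$ is a dense orbit of $E$, then $O\cup g(O)$ lies in a single orbit of $T$ and is dense in $[0,2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nf}]
Lemma \ref{double} applied to $R$ gives the pairs $(3,0)$ and $(3,3)$, and Theorem \ref{32} gives $(3,2)$. Now let $n\ge4$, and assume the result for $n-1$. If $f<n$ and $(n,f)\ne(4,1)$, apply part (a) of the lemma to the example for $(n-1,f)$. Part (b) gives the remaining pairs: $(n,n)$ comes from $(n-1,0)$, and $(4,1)$ comes from $(3,3)$.
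\end{proof}

This completes the proof of the Main Theorem.

\begin{remark}
Like the examples of \cite{GLMPZ}, ours are uniquely ergodic. Indeed, each is obtained from $R$ in finitely many steps, and at each step the old map is the first return map of the new one to $[0,1]$. A finite invariant measure of the new map restricts to an invariant measure of the old one and is determined by this restriction. Unique ergodicity therefore passes from $R$ to every example.

Our examples are not minimal, since the point $1$ lies neither in the domain nor in the image and so forms a finite orbit. Minimality is not part of the Main Theorem; for minimal examples, see \cite{GLMPZ,LS1}.
\end{remark}

\begin{remark}
Theorem \ref{small} does not require the cut points to be discontinuities, so it applies to IETs once the endpoints are glued. Together with Theorem \ref{nf}, it shows that the Main Theorem also holds for IETs. In particular, there are transitive $3$-IETs with flips. The statement in the Main Theorem of the preprint \cite{LS2} that excludes them should thus be read with ``minimal'' in place of ``transitive'', as in the abstract of that preprint.
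\end{remark}

\end{document}
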